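\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Suspension of $4$-manifolds with torsion]{The suspension of a $4$-manifold with arbitrary torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55P40, 57N65, Secondary 81T13.}
\keywords{four-manifold, suspension, $2$-torsion, Postnikov square, gauge group}

\begin{abstract}
We determine the homotopy type of the suspension of any closed, connected $4$-manifold,
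with no hypothesis on torsion or orientability. This follows from a classification of the
suspensions of all finite, connected $4$-dimensional $CW$-complexes in terms of their chain
complexes, $Sq^{2}$ and a refinement of the Postnikov square. For orientable manifolds we
determine exactly which homotopy types occur, and deduce decompositions of double
suspensions, current groups and gauge groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable topological $4$-manifold. Its integral homology
has the form
\begin{equation}
\label{Mhlgy}
\begin{array}{c|c}
i & H_i(M;\Z)\\
\hline
0,\,4 & \Z\\[1mm]
1 & \Z^m\oplus\bigoplus_{j=1}^{n}\Z/2^{r_j}\oplus T\\[1mm]
2 & \Z^d\oplus\bigoplus_{j=1}^{n}\Z/2^{r_j}\oplus T\\[1mm]
3 & \Z^m
\end{array}
\end{equation}
where $T$ is finite of odd order. When $n=0$, So and Theriault~\cite[Theorem 1.1]{ST}
decomposed $\Sigma M$ as a wedge of spheres, Moore spaces and at most one copy of
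$\Sigma\CP^{2}$. We determine $\Sigma M$ for every $n$.

Two pieces of notation are needed. First, let $s(M)$ be the least $s\geq 0$ such that $w_{2}(M)$
has an integral lift of order $2^{s}$, and put $s(M)=\infty$ if there is no such $s$. Then $s(M)=0$
if and only if $M$ is Spin, and $s(M)=\infty$ if and only if the intersection form is odd.
Otherwise $s(M)$ is one of the $r_{j}$, and we number these so that $r_{1}=s(M)$
(see Lemma~\ref{height}).

Second, write $P^{k}(b)=S^{k-1}\cup_{b}e^{k}$, and let $P^{k}(T)$ be the wedge of such spaces
corresponding to a cyclic decomposition of $T$. Let $\lambda_{j}\colon S^{2}\to P^{2}(2^{r_j})$ be the
attaching map of the top cell of the lens space $L(2^{r_j},1)$. Given an $(n+m)\times n$ matrix
$a=(a_{ij})$ of zeros and ones, define
\[
L(a)=\bigg(\bigvee_{j=1}^{n}P^{2}(2^{r_j})\vee\bigvee_{i=1}^{n}S^{2}\bigg)
   \cup e^{3}_{1}\cup\cdots\cup e^{3}_{n+m}.
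\]
Here $e^{3}_{i}$ is attached by $2^{r_i}\iota_{i}+\sum_{j}a_{ij}\lambda_{j}$ if $i\leq n$ and by
$\sum_{j}a_{ij}\lambda_{j}$ if $i>n$, where $\iota_{i}$ is the inclusion of the $i^{th}$ sphere.

\begin{thm}
\label{main}
Let $M$ be a closed, connected, orientable $4$-manifold with homology as in~(\ref{Mhlgy}).
There is a matrix $a$, read off from the cohomology of $M$ by~(\ref{matrix}), and a homotopy
equivalence
\[
\Sigma M\simeq\bigg(\bigvee_{i=1}^{m}S^{2}\bigg)\vee P^{3}(T)\vee P^{4}(T)\vee
\begin{cases}
\big(\bigvee_{k=1}^{d}S^{3}\big)\vee\Sigma L(a)\vee S^{5} & \text{if $s(M)=0$,}\\[1mm]
\big(\bigvee_{k=1}^{d}S^{3}\big)\vee\Sigma\big(L(a)\cup_{\iota_{1}\circ\eta}e^{4}\big)
      & \text{if $0<s(M)<\infty$,}\\[1mm]
\big(\bigvee_{k=2}^{d}S^{3}\big)\vee\Sigma L(a)\vee\Sigma\CP^{2} & \text{if $s(M)=\infty$,}
\end{cases}
\]
where $\eta$ is the Hopf map.
\end{thm}

We also decide when two of these spaces are homotopy equivalent, and which of them occur.
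For a class $x$ with coefficients in $\Z/b$, let $\delta x$ be its integral Bockstein and let
$\beta x$ be the mod-$b$ reduction of $\delta x$. A bar denotes reduction mod $2$. Put $V_{0}=0$,
and for $r\geq 1$ define subspaces of $H^{3}(M;\Z/2)$ by
\begin{equation}
\label{subspaces}
\begin{split}
V_{r} & =\{\ov{\beta w}\mid w\in H^{2}(M;\Z/2^{r})\},\\
J_{r} & =\{\ov{\beta w}\mid w\in H^{2}(M;\Z/2^{r}),\ \ov{w}^{2}=0\},\\
W_{r} & =J_{r}+\{\ov{x\beta x}\mid x\in H^{1}(M;\Z/2^{r})\}.
\end{split}
\end{equation}
If $A=H_{1}(M;\Z)$ then Poincar\'{e} duality identifies $H^{3}(M;\Z/2)$ with $A/2A$, and $V_{r}$ with
the image of $\{g\in A\mid 2^{r}g=0\}$.

\begin{thm}
\label{classification}
{\rm (a)} Let $M$ and $M'$ be closed, connected, orientable $4$-manifolds. Then
$\Sigma M\simeq\Sigma M'$ if and only if $H_{\ast}(M;\Z)\cong H_{\ast}(M';\Z)$, $s(M)=s(M')$, and
there is an isomorphism $H^{3}(M';\Z/2)\to H^{3}(M;\Z/2)$ which matches the subspaces $V_{r}$,
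$J_{r}$ and $W_{r}$ for all $r$.

{\rm (b)} Let $A$ be a finitely generated abelian group, $d\geq 0$ and $0\leq s\leq\infty$, and for
$r\geq 1$ let $J_{r}$ and $W_{r}$ be subspaces of $A/2A$. These are the invariants of a closed,
connected, orientable $4$-manifold if and only if the following hold for all $r\geq 1$:
\begin{itemize}
\item[(i)] $d$ is even if $s<\infty$, and $d\geq 1$ if $s=\infty$;
\item[(ii)] $V_{r-1}\subseteq J_{r}\subseteq V_{r}$, and $\dim V_{r}/J_{r}$ is $1$ if $r=s$ and $0$ otherwise;
\item[(iii)] $J_{r}\subseteq W_{r}$ and $\dim W_{r}/J_{r}\leq\dim J_{r}/V_{r-1}$.
\end{itemize}
When they hold, the manifold may be chosen to be smooth.
\end{thm}

Theorems~\ref{main} and~\ref{classification}(a) come from a result about arbitrary
$4$-dimensional complexes. For a space $X$, define a subgroup of $H^{3}(X;\Z/2^{r})$ by
\begin{equation}
\label{Idef}
I_{r}(X)=\{2t+\beta w\mid t\in H^{3}(X;\Z/2^{r}),\ w\in H^{2}(X;\Z/2^{r}),\
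     \ov{w}^{2}=2^{r-1}\,\ov{\beta t}\,\}.
\end{equation}
Let $C(X)$ be the reduced cellular chain complex.

\begin{thm}
\label{CWcase}
Let $X$ and $X'$ be finite, connected $CW$-complexes of dimension at most $4$. Then
$\Sigma X\simeq\Sigma X'$ if and only if there is a chain equivalence
$\varphi\colon C(X)\to C(X')$ such that $\varphi^{\ast}$ commutes with $Sq^{2}$ on
$H^{2}(X';\Z/2)$ and
\[
\varphi^{\ast}(x\beta x)-(\varphi^{\ast}x)\,\beta(\varphi^{\ast}x)\in I_{r}(X)
\]
for all $r\geq 1$ and all $x\in H^{1}(X';\Z/2^{r})$.
\end{thm}

In fact we identify all the chain maps which are induced by maps $\Sigma X\to\Sigma X'$
(Theorem~\ref{realization}). Theorems~\ref{normalform} and~\ref{CWclassification} give a normal form
and a classification by subspaces which apply equally to non-orientable manifolds. The one
question which we treat only in the orientable case is that of Theorem~\ref{classification}(b),
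namely which values of the invariants are taken by manifolds.

The closest earlier work, after~\cite{ST}, is that of Li~\cite{Li}. For smooth orientable $M$ with
$2$-torsion he lists possible decompositions of the double suspension $\Sigma^{2}M$, leaving aside
one case involving a secondary operation, and he studies $\Sigma M$ under the assumption that the
Postnikov squares vanish. The idea of applying the Postnikov square to this problem is his.
Related splittings in dimension five are in~\cite{ACS,LZ}. In form, Theorem~\ref{CWcase} follows
Whitehead's classification of simply-connected $4$-dimensional complexes~\cite{W1}. A general
theory of simply-connected $5$-dimensional complexes, which needs much more elaborate invariants,
is due to Baues~\cite{B}.

Two new features appear at the prime $2$. First, the wedge summands can no longer be drawn from a
short list: indecomposable summands of $\Sigma M$ have arbitrarily many cells, and the
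classification contains the wild problem of classifying pairs of matrices up to simultaneous
conjugacy (Corollary~\ref{wild}). This is the reason for the matrix in Theorem~\ref{main}. Second,
the class of $x\beta x$ modulo $I_{r}(X)$ holds more information than the Postnikov square of~$x$.
There are two rational homology $4$-spheres with trivial Postnikov squares whose double suspensions
are homotopy equivalent but whose suspensions are not (Example~\ref{postnikov}).

Applications are given in Section~\ref{sec:apps}. We show that $\Sigma^{2}M$ is determined by
$H_{\ast}(M;\Z)$ and $s(M)$ alone, so only three of the five forms listed in~\cite[Theorem 1.1]{Li}
are needed and no case is left over. We also decompose current groups and gauge groups, and in doing
so remove the hypothesis on $\pi_{1}(M)$ from~\cite[Proposition 6.4]{ST}.

The method is to compare $\Sigma X'$ with a wedge of spaces $\Sigma K(\Z/b,1)$ and $K(B,3)$ which has
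the same Whitehead groups $\Gamma_{3}$ and $\Gamma_{4}$. Maps out of a suspension can be added, a
device also used in~\cite[Lemma 5.6]{ST}, so the wedge summands can be treated one at a time.
The space $\Sigma K(\Z/b,1)$ is handled by its Hopf fibration, which Mikhailov and Wu~\cite{MW} used
to calculate its homotopy groups.

\section{Preliminary information on chain maps and Whitehead's groups}
\label{sec:prelim}

Complexes are pointed, connected and of finite type. Chain maps are taken up to chain homotopy,
$C(\Sigma X)$ is identified with the shift of $C(X)$, and $\Z/0=\Z$. A chain map $C(X)\to C(X')$ is
\emph{realizable} if its shift is induced by a map $\Sigma X\to\Sigma X'$. The sum of two maps out of
a suspension induces the sum of their chain maps, so the realizable chain maps form a group.

A \emph{basis} of a complex $Y$ is a family of classes
$\xi_{\alpha}\in\widetilde{H}^{n_{\alpha}}(Y;\Z/b_{\alpha})$, with each $b_{\alpha}$ zero or a prime power,
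such that evaluation gives isomorphisms
$\widetilde{H}_{k}(Y;\Z)\cong\bigoplus_{n_{\alpha}=k}\Z/b_{\alpha}$ for all $k$. Bases exist by the
Universal Coefficient Theorem.

\begin{lemma}
\label{bases}
A family $\{\xi_{\alpha}\}$ is a basis if and only if $\widetilde{H}^{\ast}(Y;\Z)$ is the direct sum of
infinite cyclic groups generated by the $\xi_{\alpha}$ with $b_{\alpha}=0$ and cyclic groups of order
$b_{\alpha}$ generated by the $\delta\xi_{\alpha}$ with $b_{\alpha}\neq 0$. In that case
$\varphi\mapsto(\varphi^{\ast}\xi_{\alpha})$ is an isomorphism from the group of chain maps
$C(X)\to C(Y)$ to $\prod_{\alpha}\widetilde{H}^{n_{\alpha}}(X;\Z/b_{\alpha})$, and $\varphi$ is a chain
equivalence if and only if $\{\varphi^{\ast}\xi_{\alpha}\}$ is a basis of $X$.
\end{lemma}

\begin{proof}
A class of degree $k$ with coefficients in $\Z/b$ is the same as a chain map to the minimal free
resolution of $\Z/b$, placed so as to start in degree $k$. So the family defines a chain map from $C(Y)$
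to a direct sum of such resolutions. This is a chain equivalence if and only if it is an isomorphism
in integral homology, and if and only if it is one in integral cohomology. All the statements follow.
\end{proof}

Let $Y$ be simply-connected, with skeleta $Y_{k}$. Whitehead~\cite{W2} defined
$\Gamma_{k}(Y)$ as the image of $\pi_{k}(Y_{k-1})\to\pi_{k}(Y_{k})$ and obtained a natural exact sequence
\begin{equation}
\label{WES}
\cdots\longrightarrow H_{k+1}(Y;\Z)\longrightarrow\Gamma_{k}(Y)\longrightarrow\pi_{k}(Y)
   \longrightarrow H_{k}(Y;\Z)\longrightarrow\cdots.
\end{equation}
We use the following facts from~\cite{W2}. The group $\Gamma_{2}(Y)$ is zero, and
$\Gamma_{3}(Y)=\Gamma(\pi_{2}(Y))$ is a functor of $\pi_{2}(Y)$. If $\pi_{2}(Y)$ is cyclic of finite order
$b$ with generator $g$ then $\Gamma_{3}(Y)$ is generated by $g\circ\eta$, and has order $b$ if $b$ is odd
and $2b$ if $b$ is even. If $Y$ is $2$-connected then $\Gamma_{4}(Y)\cong H_{3}(Y;\Z)\otimes\Z/2$.

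Let $h\colon Y\to AG(Y)$ be the inclusion into the reduced free abelian topological group on~$Y$, and let
$F(Y)$ be its homotopy fibre. Homotopy classes of maps $D\to AG(Y)$ correspond naturally to chain maps
$C(D)\to C(Y)$, and $h\circ f$ corresponds to the chain map $f_{\#}$ induced by~$f$. The homotopy exact
sequence of $h$ is~(\ref{WES}); in particular $\pi_{k}(F(Y))\cong\Gamma_{k}(Y)$ naturally
(see~\cite{DT} and~\cite[Chapter 2]{B}). Thus a chain map is induced by a map of spaces exactly when
the corresponding map to $AG(Y)$ lifts through $h$.

The next two lemmas are classical in substance (compare~\cite{W2,B}). We prove them in the form needed.

\begin{lemma}
\label{Gamma4}
Let $Y$ be simply-connected and let $N_{Y}$ be the kernel of $\pi_{3}(Y_{3})\to\pi_{3}(Y)$. Then
$\Gamma_{4}(Y)$ is the quotient of $\pi_{4}(Y_{3})$ by the subgroup generated by the composites
$\nu\circ\eta$ and the Whitehead products $[\nu,c]$, for $\nu\in N_{Y}$ and $c\in\pi_{2}(Y_{3})$.
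\end{lemma}

\begin{proof}
Let $f\colon S\to Y_{3}$ attach the $4$-cells, where $S$ is a wedge of $3$-spheres. Then
$N_{Y}=f_{\ast}\pi_{3}(S)$. The space $Y_{4}$ is the pushout of the inclusion
$Y_{3}\vee S\to Y_{3}\vee CS$ and the map $(1,f)\colon Y_{3}\vee S\to Y_{3}$. Both maps are
$3$-connected, so by the Blakers--Massey Theorem
$\pi_{5}(Y_{3}\vee CS,Y_{3}\vee S)\to\pi_{5}(Y_{4},Y_{3})$ is onto. Hence the kernel of
$\pi_{4}(Y_{3})\to\pi_{4}(Y_{4})$ is the image under $(1,f)$ of the kernel of the pinch map
$\pi_{4}(Y_{3}\vee S)\to\pi_{4}(Y_{3})$. The latter kernel is generated by $\pi_{4}(S)$ and by
$\pi_{5}(Y_{3}\times S,Y_{3}\vee S)\cong\pi_{2}(Y_{3})\otimes\pi_{3}(S)$, which maps in by Whitehead
products. As $\pi_{4}(S)=\pi_{3}(S)\circ\eta$, the lemma follows.
\end{proof}

\begin{lemma}
\label{twoconn}
Let $Y$ be $2$-connected and let $D$ have dimension at most $5$. A chain map
$\psi\colon C(D)\to C(Y)$ is induced by a map $D\to Y$ if and only if $\psi^{\ast}$ commutes with
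$Sq^{2}$ on $H^{3}(Y;\Z/2)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, regard $\psi$ as a map $D\to AG(Y)$. The fibre
$F(Y)$ is $3$-connected, so the only obstruction to a lift is $\psi^{\ast}\kappa$, where
$\kappa\in H^{5}(AG(Y);\Gamma_{4}(Y))$ is the primary obstruction to a section of $h$. We have
$h^{\ast}\kappa=0$, and $\Gamma_{4}(Y)$ is a finite sum of copies of $\Z/2$. So it suffices to show
that $\psi^{\ast}$ vanishes on the kernel of $h^{\ast}$ in $H^{5}(AG(Y);\Z/2)$.

Each $u\in\widetilde{H}^{\ast}(Y;\Z/2)$ extends linearly to a class $\hat{u}$ on $AG(Y)$, with
$h^{\ast}\hat{u}=u$ and $\psi^{\ast}\hat{u}=\psi^{\ast}u$. A basis of $Y$ identifies $AG(Y)$ with
$\prod_{\alpha}K(\Z/b_{\alpha},n_{\alpha})$, where all $n_{\alpha}\geq 3$. By Serre's calculation of the
cohomology of Eilenberg--Mac~Lane spaces, $H^{5}(AG(Y);\Z/2)$ is spanned by $Sq^{2}$ of the fundamental
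classes of degree $3$, the Bocksteins of those of degree $4$, and those of degree $5$, all reduced
mod $2$. So every element has the form $Sq^{2}\hat{u}+\hat{v}$. If it lies in the kernel of $h^{\ast}$
then $v=Sq^{2}u$, and its image under $\psi^{\ast}$ is $Sq^{2}\psi^{\ast}u+\psi^{\ast}Sq^{2}u=0$.
\end{proof}

\section{A cohomological test for realizability I}
\label{sec:test1}

In this section the target is $K=K(\Z/b,1)$, where $b$ is a prime power. Let $x\in H^{1}(K;\Z/b)$ be the
fundamental class and let $y=\beta x$. The classes $x,xy,xy^{2},\ldots$ form a basis of $K$.

Regard $K$ as a topological abelian group. There is a homotopy fibration~\cite{G}
\begin{equation}
\label{Hopf}
\Sigma K\wedge K\stackrel{\mu}{\longrightarrow}\Sigma K\longrightarrow K(\Z/b,2)
\end{equation}
in which $\mu$ is the Hopf construction on the multiplication and the second map represents the
suspension of $x$. In particular, by the Hurewicz Theorem,
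\begin{equation}
\label{pi3}
\pi_{3}(\Sigma K)\cong\pi_{3}(\Sigma K\wedge K)\cong\Z/b.
\end{equation}
Up to sign, $\mu$ induces the reduced coproduct in cohomology. Since $x$ and $y$ are primitive and
$\beta(x\times x)=y\times x-x\times y$, we obtain
\begin{equation}
\label{mustar}
\pm\mu^{\ast}(xy)=x\times y+y\times x=2(x\times y)+\beta(x\times x).
\end{equation}

\begin{prop}
\label{cyclic}
Let $X$ have dimension at most $4$ and let $\varphi\colon C(X)\to C(K)$ be a chain map. Put
$\xi=\varphi^{\ast}x$ and $\zeta=\varphi^{\ast}(xy)$. If $b$ is odd then $\varphi$ is realizable. If
$b=2^{r}$ then $\varphi$ is realizable if and only if $\zeta-\xi\beta\xi\in I_{r}(X)$.
\end{prop}

\begin{proof}
By Lemma~\ref{bases} we may identify $\varphi$ with the pair $(\xi,\zeta)$. The map $X\to K$
representing $\xi$ induces $(\xi,\xi\beta\xi)$. Subtracting this, it remains to find the classes $u$
for which $(0,u)$ is realizable. By~(\ref{Hopf}), a map $\Sigma X\to\Sigma K$ has $\xi=0$ if and only if
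it lifts through $\mu$. So by~(\ref{mustar}) these classes are the elements $2t+\beta w$, where
\[
w=\psi^{\ast}(x\times x),\qquad t=\psi^{\ast}(x\times y)
\]
and $\psi$ runs over the group of realizable chain maps $C(X)\to C(K\wedge K)$.

Give $K$ its usual cell structure, with one cell $c_{k}$ in each dimension $k$. The groups
$H_{2}(K\wedge K;\Z)$ and $H_{3}(K\wedge K;\Z)$ are cyclic of order $b$, generated by $c_{1}\times c_{1}$ and
$c_{1}\times c_{2}+c_{2}\times c_{1}$. Hence $x\times x$ and $x\times y$ belong to a basis of $K\wedge K$,
and every pair $(w,t)$ comes from some chain map $\psi$. Now apply Lemma~\ref{twoconn} to
$Y=\Sigma K\wedge K$. If $b$ is odd then every $\psi$ is realizable, and $2t$ is arbitrary. If $b=2^{r}$
then $H^{2}(K\wedge K;\Z/2)$ is generated by $\ov{x}\times\ov{x}$, and as $\ov{x}^{2}=2^{r-1}\ov{y}$ we have
\[
Sq^{2}(\ov{x}\times\ov{x})=2^{r-1}\,\ov{y}\times\ov{y}=2^{r-1}\,\ov{\beta(x\times y)}.
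\]
So $\psi$ is realizable if and only if $\ov{w}^{2}=2^{r-1}\ov{\beta t}$, which is the condition
in~(\ref{Idef}).
\end{proof}

\begin{cor}
\label{additive}
If $X$ has dimension at most $4$ then $\xi\mapsto\xi\beta\xi$ defines a homomorphism
$H^{1}(X;\Z/2^{r})\to H^{3}(X;\Z/2^{r})/I_{r}(X)$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{cyclic} to the realizable chain map $(\xi,\xi\beta\xi)+(\xi',\xi'\beta\xi')$.
\end{proof}

\section{A cohomological test for realizability II}
\label{sec:test2}

The goal of this section is Theorem~\ref{realization}, which extends Proposition~\ref{cyclic} to an
arbitrary target. Consider a finite wedge
\begin{equation}
\label{Zdef}
Z=\bigg(\bigvee_{j}\Sigma K(\Z/b_{j},1)\bigg)\vee K(B,3),
\end{equation}
where each $b_{j}$ is zero or a prime power and $B$ is a finitely generated abelian group.

\begin{lemma}
\label{comparison}
Let $Y$ be simply-connected and let $\gamma\colon Y\to Z$ induce isomorphisms on $H_{2}(\ ;\Z)$ and
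$H_{3}(\ ;\Z)$. Then $\gamma$ induces isomorphisms on $\Gamma_{3}$ and $\Gamma_{4}$.
\end{lemma}

\begin{proof}
The statement for $\Gamma_{3}$ holds because $\gamma$ is an isomorphism on $\pi_{2}$. As $\gamma$ is
$3$-connected, up to homotopy equivalence we may regard $Z$ as obtained from $Y$ by attaching cells of
dimension at least $4$. Then $Y$ and $Z$ have the same $3$-skeleton $Y_{3}$, and in the notation of
Lemma~\ref{Gamma4} we have $N_{Y}\subseteq N_{Z}\subseteq\pi_{3}(Y_{3})$.

The Hurewicz images of $N_{Y}$ and $N_{Z}$ are the kernels of the maps from $H_{3}(Y_{3};\Z)$ to
$H_{3}(Y;\Z)$ and $H_{3}(Z;\Z)$. These kernels coincide by hypothesis. By~(\ref{WES}), the kernel of the
Hurewicz homomorphism on $\pi_{3}(Y_{3})$ is $\Gamma_{3}(Y_{3})=\Gamma_{3}(Z)$. Therefore
\[
N_{Z}=N_{Y}+N,\qquad\text{where}\qquad N=\ker\big(\Gamma_{3}(Z)\to\pi_{3}(Z)\big).
\]

By~(\ref{WES}), $N$ is the image of $H_{4}(Z;\Z)$, so by naturality it is generated by the images of the
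corresponding kernels for the wedge summands in~(\ref{Zdef}). For $S^{2}$ and $K(B,3)$ these kernels are
zero. For $\Sigma K(\Z/b,1)$ with $b\neq 0$ the third homology group vanishes, so
$\Gamma_{3}\to\pi_{3}$ is onto. By~(\ref{pi3}) its kernel is zero if $b$ is odd and has order $2$ if $b$ is
even. Thus $N$ is generated by elements
\[
\nu=2^{r}(g\circ\eta)=\pm 2^{r-1}[g,g],\qquad\text{where $g\in\pi_{2}(Y_{3})$, $r\geq 1$ and $2^{r}g=0$.}
\]
Since $\eta\colon S^{4}\to S^{3}$ is a suspension of order $2$, we have $\nu\circ\eta=0$. For
$c\in\pi_{2}(Y_{3})$ the Jacobi identity gives $[[g,g],c]=-2[[g,c],g]$, and so
\[
[\nu,c]=\pm 2^{r}[[g,c],g]=\pm[[g,c],2^{r}g]=0.
\]
Both $\nu\circ\eta$ and $[\nu,c]$ are additive in $\nu$. Hence Lemma~\ref{Gamma4} presents
$\Gamma_{4}(Y)$ and $\Gamma_{4}(Z)$ as the same quotient of $\pi_{4}(Y_{3})$.
\end{proof}

\begin{lemma}
\label{lifting}
Let $\gamma\colon Y\to Z$ be as in Lemma~\ref{comparison}, let $D$ have dimension at most $5$, and let
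$\psi\colon C(D)\to C(Y)$ be a chain map. If $\gamma_{\#}\circ\psi$ is induced by a map $D\to Z$ then
$\psi$ is induced by a map $D\to Y$.
\end{lemma}

\begin{proof}
Turn $Y\to AG(Y)$ and $Z\to AG(Z)$ into fibrations and pull them back along $\psi$ and
$AG(\gamma)\circ\psi$. This gives a map $E_{Y}\to E_{Z}$ of fibrations over $D$, which on fibres is
$F(Y)\to F(Z)$. By Lemma~\ref{comparison} the latter is an isomorphism on $\pi_{k}$ for $k\leq 4$. By
hypothesis $E_{Z}$ has a section $\sigma$, and we must find a section of $E_{Y}$.

The map of fibres is $4$-connected, so over the $4$-skeleton of $D$ there is a section $\sigma'$ of $E_{Y}$
whose image is vertically homotopic to $\sigma$. The obstruction to extending $\sigma'$ over a $5$-cell
lies in $\pi_{4}(F(Y))$. Its image in $\pi_{4}(F(Z))$ is zero, because $\sigma$ extends over that cell.
As the map on $\pi_{4}$ is injective, the obstruction is zero.
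\end{proof}

\begin{thm}
\label{realization}
Let $X$ and $X'$ be connected $CW$-complexes of finite type, with $X$ of dimension at most $4$. A chain map
$\varphi\colon C(X)\to C(X')$ is realizable if and only if
\begin{itemize}
\item[(a)] $\varphi^{\ast}$ commutes with $Sq^{2}$ on $H^{2}(X';\Z/2)$, and
\item[(b)] $\varphi^{\ast}(x\beta x)-(\varphi^{\ast}x)\,\beta(\varphi^{\ast}x)\in I_{r}(X)$ for all $r\geq 1$ and
           all $x\in H^{1}(X';\Z/2^{r})$.
\end{itemize}
It is enough to check (b) on those classes $x$ which belong to one chosen basis of $X'$.
\end{thm}

\begin{proof}
Suppose that $\varphi$ is realizable. Then (a) holds since $Sq^{2}$ is stable. Regarding $x$ as a map
$X'\to K(\Z/2^{r},1)$, the chain map $x_{\#}\circ\varphi$ is realizable, so (b) holds by
Proposition~\ref{cyclic}.

Conversely, let $x_{j}\colon X'\to K(\Z/b_{j},1)$ be the members of degree $1$ of a basis of $X'$.
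Assume~(a), and assume (b) for those $x_{j}$ with $b_{j}$ a power of $2$. Let $B=H_{3}(\Sigma X';\Z)$ and
choose $v\colon\Sigma X'\to K(B,3)$ inducing an isomorphism on $H_{3}$. Define $Z$ by~(\ref{Zdef}), and let
$\gamma\colon\Sigma X'\to Z$ be the sum of the maps $\Sigma x_{j}$ and $v$, each followed by the inclusion
of its target. Since $H_{3}(\Sigma K(\Z/b_{j},1);\Z)=0$, the map $\gamma$ induces isomorphisms on $H_{2}$
and $H_{3}$.

Each component of $\gamma_{\#}\circ\varphi$ is induced by a map out of $\Sigma X$. For
$v_{\#}\circ\varphi$ this follows from (a) and Lemma~\ref{twoconn}. For $(x_{j})_{\#}\circ\varphi$ it follows
from Proposition~\ref{cyclic} if $b_{j}\neq 0$, and from $[X,S^{1}]=H^{1}(X;\Z)$ if $b_{j}=0$. The sum of
these maps is a map $\Sigma X\to Z$ inducing $\gamma_{\#}\circ\varphi$. By Lemma~\ref{lifting}, $\varphi$ is
realizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CWcase}]
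Both suspensions are simply-connected. By Whitehead's Theorem they are homotopy equivalent if and only if
some chain equivalence $C(X)\to C(X')$ is realizable. Now apply Theorem~\ref{realization}.
\end{proof}

\section{Normal forms for the suspensions of certain $CW$-complexes}
\label{sec:normal}

In this section $X$ is a finite, connected $4$-dimensional $CW$-complex with $H^{4}(X;\Z)$ isomorphic to
$\Z$ or $\Z/2$. Every closed, connected $4$-manifold has the homotopy type of such a
complex~\cite{Wa,We}, the two cases being the orientable and the non-orientable one. Write
\[
H_{1}(X;\Z)\cong\Z^{\ell}\oplus\bigoplus_{j=1}^{n}\Z/2^{r_j}\oplus T,\qquad
H_{2}(X;\Z)\cong\Z^{d}\oplus\bigoplus_{i=1}^{q}\Z/2^{s_i}\oplus U,
\]
where $T$ and $U$ have odd order, and let $m$ be the rank of $H_{3}(X;\Z)$.

Say that a class $w$ of degree $2$, with coefficients in $\Z$ or $\Z/2^{r}$, has \emph{odd square} if
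$\ov{w}^{2}\neq 0$ and \emph{even square} otherwise. As $H^{4}(X;\Z/2)\cong\Z/2$, this parity is additive
in $w$. Let $\tau=\tau(X)$ be the least order of a class in $H^{2}(X;\Z)$ with odd square, and put $\tau=0$
if there is no such class. So $\tau$ is $0$, $\infty$ or a power of $2$, and the last case can only occur
when $H^{4}(X;\Z)\cong\Z/2$.

Let $V=H^{3}(X;\Z/2)$ and define $V_{r}$ and $J_{r}$ as in~(\ref{subspaces}). Let $V_{\infty}$ and
$\ov{I}_{r}$ be the mod-$2$ reductions of $H^{3}(X;\Z)$ and $I_{r}(X)$, and put
\begin{align*}
W_{r} & =\ov{I}_{r}+\{\ov{x\beta x}\mid x\in H^{1}(X;\Z/2^{r})\},\\
W_{r}^{0} & =\ov{I}_{r}+\{\ov{x\beta x}\mid x\in H^{1}(X;\Z/2^{r}),\ \text{$\beta x$ has even square}\}.
\end{align*}
These are subspaces by Corollary~\ref{additive}. Part (b) of the next lemma shows that the definition of
$W_{r}$ agrees with~(\ref{subspaces}) for orientable manifolds.

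\begin{lemma}
\label{flag}
The following hold for all $r\geq 1$.
\begin{itemize}
\item[(a)] $V_{r-1}\subseteq J_{r}\subseteq V_{r}\subseteq V_{\infty}$, and $\dim V_{r}/V_{r-1}$ is the number of
   $i$ with $s_{i}=r$. The dimension of $V_{r}/J_{r}$ is $1$ if $r$ is the largest integer for which
   $H^{2}(X;\Z/2^{r})$ contains a class with odd square, and is $0$ otherwise.
\item[(b)] $\ov{I}_{r}=J_{r}$, except that $\ov{I}_{1}=V_{1}$ when $H^{4}(X;\Z)\cong\Z/2$.
\item[(c)] If $u\in H^{3}(X;\Z/2^{r})$ satisfies $\ov{u}\in\ov{I}_{r}$ and $\delta u=0$ then $u\in I_{r}(X)$.
\item[(d)] Let $x\in H^{1}(X;\Z/2^{r})$. Then $\delta(x\beta x)\neq 0$ if and only if $\beta x$ has odd square.
   Also, $\ov{x\beta x}\notin V_{\infty}$ if and only if $r=1$ and $\beta x$ has odd square.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $V_{r}$ is the reduction of the subgroup of $H^{3}(X;\Z)$ annihilated by $2^{r}$, which
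gives $\dim V_{r}/V_{r-1}$. The inclusion $\Z/2^{r-1}\to\Z/2^{r}$ sends a class to one with the same
integral Bockstein and with zero reduction mod $2$, so $V_{r-1}\subseteq J_{r}$. The classes with even
square form a subgroup of index at most $2$ in $H^{2}(X;\Z/2^{r})$. So $\dim V_{r}/J_{r}\leq 1$, with equality
if and only if some class has odd square but no class $w$ with $\ov{\beta w}=0$ does. The classes with
$\ov{\beta w}=0$ are exactly the reductions of classes in $H^{2}(X;\Z/2^{r+1})$.

(b) For $r\geq 2$ the condition in~(\ref{Idef}) is $\ov{w}^{2}=0$. For $r=1$ it is $w^{2}=Sq^{1}t$, and
$Sq^{1}\colon V\to H^{4}(X;\Z/2)$ is zero if $H^{4}(X;\Z)\cong\Z$ and onto if $H^{4}(X;\Z)\cong\Z/2$.

(c) Note that $\delta(2t+\beta w)=2\delta t=0$. So after subtracting an element of $I_{r}(X)$ we may assume
that $\ov{u}=0$ and $\delta u=0$. Then $u$ is the reduction of an integral class, which must be divisible
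by $2$. Hence $u=2t$ with $\beta t=0$, and this lies in $I_{r}(X)$.

(d) Reduction mod $2$ is injective on the torsion subgroup of $H^{4}(X;\Z)$. As
$\delta(x\beta x)=(\delta x)^{2}$, this gives the first statement. It also shows that $V_{\infty}$ is the
kernel of $Sq^{1}$, and $Sq^{1}(\ov{x\beta x})=2^{r-1}(\ov{\beta x})^{2}$.
\end{proof}

A \emph{flag basis} of $V$ is a vector space basis $\{e_{i}\}$ such that each of $J_{r}$, $V_{r}$ and
$V_{\infty}$ is spanned by a subset. One exists since these subspaces are nested. We number it so that
$e_{i}\in V_{s_i}\setminus V_{s_i-1}$ for $1\leq i\leq q$ and the other members in $V_{\infty}$ are
$e_{q+1},\ldots,e_{q+m}$. If $H^{4}(X;\Z)\cong\Z/2$ there is one further member $e_{0}\notin V_{\infty}$.
If $J_{s}\neq V_{s}$ for some $s$, which forces $\tau=0$, we arrange that $s_{1}=s$ and $e_{1}\notin J_{s}$.
If $0<\tau<\infty$ we arrange that $2^{r_1}=\tau$; the next proof shows that this is possible.

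\begin{lemma}
\label{adapted}
Given a flag basis of $V$, there is a basis of $X$ which consists of classes with coefficients of odd order,
integral classes of degrees $1$ and $4$, and the following:
\begin{itemize}
\item[(1)] $x_{j}\in H^{1}(X;\Z/2^{r_j})$ for $1\leq j\leq n$, where $\beta x_{j}$ has odd square exactly when
    $j=1$ and $0<\tau<\infty$;
\item[(2)] $u_{k}\in H^{2}(X;\Z)$ for $1\leq k\leq d$, where $u_{k}$ has odd square exactly when $k=1$ and
    $\tau=\infty$;
\item[(3)] $v_{i}\in H^{2}(X;\Z/2^{s_i})$ for $1\leq i\leq q$, where $\ov{\beta v_{i}}=e_{i}$, and $v_{i}$ has odd
    square exactly when $e_{i}\notin J_{s_i}$;
\item[(4)] integral lifts of $e_{q+1},\ldots,e_{q+m}$, and the class $e_{0}$ if it is present.
\end{itemize}
\end{lemma}

\begin{proof}
We use the criterion of Lemma~\ref{bases}, starting from any basis.

(1) If $\tau$ is $0$ or $\infty$ there is nothing to do. Let $\tau=2^{r}$ and write a class of order $\tau$ with
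odd square as $\sum c_{j}\delta x_{j}$. If $r_{j}>r$ then $c_{j}$ is even, and if $r_{j}<r$ then $\delta x_{j}$ has
even square. So some $\delta x_{j}$ with $r_{j}=r$ has odd square, and we take this $j$ to be $1$. Any other
$\delta x_{j}$ with odd square has $r_{j}\geq r$. Add to each such $x_{j}$ the image of $x_{1}$ under the
inclusion $\Z/2^{r}\to\Z/2^{r_j}$. This replaces $\delta x_{j}$ by $\delta x_{j}+\delta x_{1}$, which has even square.

(2) If $\tau=\infty$ then parity is a nonzero homomorphism on $H^{2}(X;\Z)$ modulo torsion, and we change
basis in this free group. If $0<\tau<\infty$, add $\delta x_{1}$ to each $u_{k}$ with odd square.

(3) Such classes $v_{i}$ exist by the definitions of $V_{r}$ and $J_{r}$. The elements $\delta v_{i}$ generate
the $2$-primary torsion subgroup of $H^{3}(X;\Z)$, because they generate it mod $2$. This subgroup has order
$\prod 2^{s_i}$ and $2^{s_i}\delta v_{i}=0$, so they decompose it as a direct sum of cyclic groups of orders $2^{s_i}$.

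(4) As $GL_{m}(\Z)\to GL_{m}(\Z/2)$ is onto, there are classes forming a basis of $H^{3}(X;\Z)$ modulo torsion
which reduce to $e_{q+1},\ldots,e_{q+m}$ modulo $\bigcup_{r<\infty}V_{r}$. Correct them by torsion classes.
Finally, if $e_{0}$ is present then $\delta e_{0}$ generates $H^{4}(X;\Z)$.
\end{proof}

Call such a basis \emph{adapted}. It determines a $(q+m)\times n$ matrix $a$ of zeros and ones by
\begin{equation}
\label{matrix}
a_{ij}=\text{the coefficient of $e_{i}$ in $\ov{x_{j}\beta x_{j}}$}\qquad(1\leq i\leq q+m,\ 1\leq j\leq n).
\end{equation}

\begin{lemma}
\label{span}
For an adapted basis, the classes $\ov{x_{j}\beta x_{j}}$ with $r_{j}=r$ span $W_{r}/\ov{I}_{r}$. If $2^{r}=\tau$
then those with $j\neq 1$ span $W_{r}^{0}/\ov{I}_{r}$.
\end{lemma}

\begin{proof}
Every $x\in H^{1}(X;\Z/2^{r})=\mathrm{Hom}(H_{1}(X;\Z),\Z/2^{r})$ can be written as
\begin{equation}
\label{xdecomp}
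x=\sum_{r_{j}=r}c_{j}x_{j}+x_{-}+x_{+},
\end{equation}
where $x_{-}$ takes values in $\Z/2^{r-1}\subset\Z/2^{r}$ and $x_{+}$ lifts to $\Z/2^{r+1}$. Then
$\ov{x_{-}}=0$ and $\ov{\beta x_{+}}=0$, so the first statement follows from Corollary~\ref{additive}. If
$2^{r}=\tau$ then $\delta x_{-}$ has order less than~$\tau$, so $\beta x$ has even square exactly when $c_{1}$ is
even. This gives the second statement.
\end{proof}

In what follows $X'$ is a second complex of the same kind, and its classes are marked with primes.

\begin{lemma}
\label{matching}
Let $\varphi\colon C(X)\to C(X')$ pull back an adapted basis of $X'$, member by member, to an adapted basis of $X$.
Suppose that corresponding classes among the $\beta x_{j}$, $u_{k}$ and $v_{i}$ have squares of the same parity,
and that $\varphi^{\ast}(\ov{x'_{j}\beta x'_{j}})\equiv\ov{x_{j}\beta x_{j}}$ modulo $\ov{I}_{r_j}$ for all $j$. Then
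$\Sigma X\simeq\Sigma X'$.
\end{lemma}

\begin{proof}
The reductions of the $\beta x'_{j}$, $u'_{k}$ and $v'_{i}$ span $H^{2}(X';\Z/2)$, so $\varphi^{\ast}$ commutes
with $Sq^{2}$. The class $u=\varphi^{\ast}(x'_{j}\beta x'_{j})-x_{j}\beta x_{j}$ has $\ov{u}\in\ov{I}_{r_j}$. It has
$\delta u=0$ by Lemma~\ref{flag}(d), since $H^{4}(X;\Z)$ has at most one nonzero torsion element. So
$u\in I_{r_j}(X)$ by Lemma~\ref{flag}(c). By Theorem~\ref{realization}, the chain equivalence $\varphi$ is realizable.
\end{proof}

We now construct the normal forms. The case $0<\tau<\infty$ needs one more building block. Let $b=2^{r}$, let $g$
be the standard generator of $\pi_{1}(P^{2}(b))$, and let $\lambda\in\pi_{2}(P^{2}(b))$ attach the $3$-cell $c_{3}$ of
$K=K(\Z/b,1)$. In the group ring put
\[
\rho=1+g^{2}+\cdots+g^{b-2},\qquad\omega=(1+g)\rho=1+g+\cdots+g^{b-1}.
\]
In the universal cover of $K$ we have $\partial c_{4}=\omega c_{3}$, and so $\omega\lambda=0$. Attach a cell $e^{3}$
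to $P^{2}(b)$ by $\rho\lambda$. Then $(1+g)e^{3}$ is a cycle in the universal cover, and it is spherical
by~(\ref{WES}). Attach a cell $e^{4}$ with this boundary and call the result $Q(b)$. Note that
$H^{4}(Q(b);\Z)\cong\Z/2$. The inclusion of $P^{2}(b)$ in $K$ extends to a cellular map $Q(b)\to K$ sending
$e^{3}$ to $\rho c_{3}$. It sends $e^{4}$ to $\chi c_{4}$ for some $\chi$ with $\chi\omega=\omega$, so $\chi$ has
augmentation $1$. As $\ov{y}^{2}\neq 0$ in $H^{4}(K;\Z/2)$, the generator of $H^{2}(Q(b);\Z/2)$ has odd square.

For a $(q+m)\times n$ matrix $a$, define $L(a)$ as in the Introduction, but with $q$ spheres, and with
$e^{3}_{i}$ attached by $2^{s_i}\iota_{i}+\sum_{j}a_{ij}\lambda_{j}$ if $i\leq q$ and by $\sum_{j}a_{ij}\lambda_{j}$ if
$q<i\leq q+m$. Let
\begin{equation}
\label{Rdef}
R=L(a)\vee\bigg(\bigvee_{i=1}^{\ell}S^{1}\bigg)\vee\bigg(\bigvee_{k=1}^{d}S^{2}\bigg)\vee P^{2}(T)\vee P^{3}(U).
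\end{equation}
Define $\epsilon\in\pi_{3}(R)$ to be $\eta$ on the first of the $d$ copies of $S^{2}$ if $\tau=\infty$, to be
$\iota_{1}\circ\eta$ if $J_{s}\neq V_{s}$ for some $s$, and to be zero otherwise. With $\iota$ the inclusion of
$S^{3}$, put
\[
X(a)=\begin{cases}
R\cup_{\epsilon}e^{4} & \text{if $H^{4}(X;\Z)\cong\Z$,}\\
(R\vee S^{3})\cup_{\epsilon+2\iota}e^{4} & \text{if $H^{4}(X;\Z)\cong\Z/2$ and $\tau\in\{0,\infty\}$,}\\
R\cup_{P^{2}(2^{r_1})}Q(2^{r_1}) & \text{if $0<\tau<\infty$.}
\end{cases}
\]

\begin{thm}
\label{normalform}
Let $X$ be a finite, connected $4$-dimensional $CW$-complex with $H^{4}(X;\Z)$ isomorphic to $\Z$ or $\Z/2$, and let
$a$ be the matrix~(\ref{matrix}) of an adapted basis. Then there is a homotopy equivalence
$\Sigma X\simeq\Sigma X(a)$.
\end{thm}

\begin{proof}
Let $X'=X(a)$. The maps $\lambda_{j}$ and $\epsilon$ are zero on cellular chains. So cochains dual to cells give a
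basis of $X'$, with the same degrees and coefficient groups as the given basis of~$X$. Let $e'_{i}$ be the mod-$2$
class dual to $e^{3}_{i}$, and let $e'_{0}$ be dual to the $3$-cell of $S^{3}$ or $Q(2^{r_1})$ when that is present.

The $4$-cell of $X'$ lies in a subcomplex with at most one $2$-cell, namely the cell carrying $\epsilon$ or the $2$-cell
of $Q(2^{r_1})$. Restricting to this subcomplex shows that the mod-$2$ class dual to that $2$-cell has odd square, and
that those dual to all other $2$-cells have even square. These are the parities listed in Lemma~\ref{adapted}. Thus
the chain equivalence $\varphi$ matching the two bases commutes with $Sq^{2}$. It therefore preserves $\tau$ and the
$J_{r}$, so the basis of $X'$ is adapted, and $\varphi^{\ast}e'_{i}=e_{i}$ for all $i$.

The pinch map from the $2$-skeleton of $L(a)$ to $P^{2}(2^{r_j})$ extends to a cellular map
$L(a)\to K(\Z/2^{r_j},1)$ which sends $e^{3}_{i}$ to $a_{ij}c_{3}$. This map represents the restriction of $x'_{j}$. So for
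$i\geq 1$ the coefficient of $e'_{i}$ in $\ov{x'_{j}\beta x'_{j}}$ is $a_{ij}$. The coefficients of $e'_{0}$ in
$\ov{x'_{j}\beta x'_{j}}$ and of $e_{0}$ in $\ov{x_{j}\beta x_{j}}$ agree by Lemma~\ref{flag}(d). Now apply
Lemma~\ref{matching}.
\end{proof}

\begin{thm}
\label{CWclassification}
Let $X$ and $X'$ both satisfy the hypotheses of Theorem~\ref{normalform}. Then $\Sigma X\simeq\Sigma X'$ if and only if
$H_{\ast}(X;\Z)\cong H_{\ast}(X';\Z)$, $\tau(X)=\tau(X')$, and there is an isomorphism
$\theta\colon H^{3}(X';\Z/2)\to H^{3}(X;\Z/2)$ which matches $V_{\infty}$ and all of the subspaces $V_{r}$, $J_{r}$,
$W_{r}$ and $W_{r}^{0}$.
\end{thm}

\begin{proof}
A chain equivalence as in Theorem~\ref{CWcase} commutes with Bocksteins, changes of coefficients and $Sq^{2}$. It
therefore preserves $\tau$, $V_{\infty}$, $V_{r}$, $J_{r}$ and $I_{r}$. It preserves $x\beta x$ modulo $I_{r}$, and so
preserves $W_{r}$ and $W_{r}^{0}$. Hence the conditions are necessary.

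Conversely, choose a flag basis $\{e'_{i}\}$ for $X'$. Then $e_{i}=\theta(e'_{i})$ is a flag basis for $X$. Choose
bases adapted to these. Corresponding classes of degree $2$ have squares of the same parity, and $\theta$ matches the
subspaces $\ov{I}_{r}$ by Lemma~\ref{flag}(b). We will alter the $x_{j}$ so that
\begin{equation}
\label{goal}
\ov{x_{j}\beta x_{j}}\equiv\theta\big(\ov{x'_{j}\beta x'_{j}}\big)\pmod{\ov{I}_{r_j}}.
\end{equation}

Fix $r$ with $2^{r}\neq\tau$, and let $k$ be the number of $j$ with $r_{j}=r$. By Lemma~\ref{span}, the two sides
of~(\ref{goal}) give two spanning families of $W_{r}/\ov{I}_{r}$, each with $k$ members. Two such families differ by an
element of $GL_{k}(\Z/2)$. Lift this to $GL_{k}(\Z)$ and apply it to the $x_{j}$ with $r_{j}=r$. The basis remains adapted,
and~(\ref{goal}) holds for these $j$ by Corollary~\ref{additive}.

If $2^{r}=\tau$, do the same with the indices $j\neq 1$ and the space $W_{r}^{0}/\ov{I}_{r}$. For $j=1$, each side
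of~(\ref{goal}) spans $W_{r}/W_{r}^{0}$, so the two sides differ by an element of $W_{r}^{0}$. This difference is removed
by adding to $x_{1}$ a combination of the other $x_{j}$ with $r_{j}=r$.

The chain equivalence matching the resulting bases induces $\theta$ on $H^{3}(\ ;\Z/2)$, so Lemma~\ref{matching} applies.
\end{proof}

\section{The suspensions of orientable $4$-manifolds}
\label{sec:manifolds}

From now on $M$ is a closed, connected, orientable $4$-manifold with homology as in~(\ref{Mhlgy}). Wu's formula gives
$w^{2}=w_{2}(M)\,w$ for $w\in H^{2}(M;\Z/2)$.

\begin{lemma}
\label{height}
The group $H^{2}(M;\Z/2^{r})$ contains a class with odd square if and only if $r\leq s(M)$. Consequently
$J_{r}\neq V_{r}$ if and only if $r=s(M)$, in which case $r$ is one of the $r_{j}$. Further, $\tau(M)=\infty$ and the
intersection form is odd if $s(M)=\infty$, while $\tau(M)=0$ and the form is even if $s(M)<\infty$.
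\end{lemma}

\begin{proof}
Let $i\colon\Z/2\to\Z/2^{r}$ be the inclusion. For $w\in H^{2}(M;\Z/2^{r})$ we have
$i_{\ast}(\ov{w}^{2})=i_{\ast}(w_{2}(M))\,w$. The map $i_{\ast}$ is injective in degree $4$ and the cup product pairing
with $\Z/2^{r}$ coefficients is perfect. So every $w$ has even square if and only if $i_{\ast}w_{2}(M)=0$. By exactness,
this holds if and only if $w_{2}(M)=\ov{\delta x}$ for some $x\in H^{1}(M;\Z/2^{r-1})$, that is, if and only if
$s(M)\leq r-1$. The second statement now follows from Lemma~\ref{flag}(a). The third holds because torsion classes in
$H^{2}(M;\Z)$ have square zero, and $H^{2}(M;\Z/2^{r})$ and $H^{2}(M;\Z)$ have the same mod-$2$ reduction when $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{classification}(a)]
In the notation of Section~\ref{sec:normal} we have $\ell=m$, $q=n$ and $U\cong T$, and we may take $s_{i}=r_{i}$. By
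Lemma~\ref{height}, the map $\epsilon$ is zero if $s(M)=0$, is $\iota_{1}\circ\eta$ if $0<s(M)<\infty$, and is $\eta$ on a wedge
summand $S^{2}$ if $s(M)=\infty$. So Theorem~\ref{main} is a case of Theorem~\ref{normalform}. Also $V_{\infty}=V$ and
$W_{r}^{0}=W_{r}$, while $s(M)$ determines $\tau(M)$ and is determined by $\tau(M)$ and the pairs $J_{r}\subseteq V_{r}$. So
Theorem~\ref{classification}(a) is a case of Theorem~\ref{CWclassification}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}(b)]
First suppose that the data come from a manifold $M$. An even unimodular form has even rank, so (i) and (ii) follow from
Lemmas~\ref{height} and~\ref{flag}(a). By Lemma~\ref{span}, $\dim W_{r}/J_{r}\leq\dim V_{r}/V_{r-1}$, which is (iii) when
$r\neq s$.

For $r=s$ we need one linear relation among the spanning classes in Lemma~\ref{span}. Choose $x\in H^{1}(M;\Z/2^{s})$
with $\ov{\beta x}=w_{2}(M)$ and write it as in~(\ref{xdecomp}). Some $c_{j}$ is odd, since otherwise $\delta x_{-}$ would be a
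lift of $w_{2}(M)$ of order less than $2^{s}$. For every $\alpha\in H^{1}(M;\Z/2)$, orientability gives
\[
\alpha\,\ov{x\beta x}=\alpha\,\ov{x}\,w_{2}(M)=(\alpha\ov{x})^{2}=Sq^{1}(\alpha\,\ov{x}^{2})=0.
\]
Hence $\ov{x\beta x}=0$, and $\sum c_{j}\ov{x_{j}\beta x_{j}}\in J_{s}$ is the required relation.

Now suppose that (i)--(iii) hold. It suffices to treat the case where $d=0$ and $s<\infty$. Indeed, connected sum with
$S^{2}\times S^{2}$ raises $d$ by $2$ and changes nothing else, while the connected sum of a Spin manifold with copies of
$\CP^{2}$ has $s=\infty$ and the same subspaces as the Spin manifold.

Write $A=\bigoplus_{j}\Z/b_{j}$, where each $b_{j}$ is zero or a prime power, with generators $g_{j}$ and projections
$x_{j}\colon A\to\Z/b_{j}$. Number the summands so that those of $2$-power order are $b_{j}=2^{r_j}$ for $1\leq j\leq n$.
By (ii) and the argument for Lemma~\ref{adapted}(3), we may assume that $\ov{g}_{j}\in J_{r_j}$ for all $j\leq n$, except
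that if $s>0$ then $r_{1}=s$ and $\ov{g}_{1}\notin J_{s}$. Let $\Lambda$ be the set of $j$ with $b_{j}\neq 0$, omitting $j=1$
if $s>0$. By (iii) there are elements $p_{j}\in A$ for $j\in\Lambda$ such that, for each $r$, the $\ov{p}_{j}$ with
$b_{j}=2^{r}$ span $W_{r}$ modulo $J_{r}$. Take $p_{j}=0$ if $b_{j}$ is odd.

Let $N$ be the connected sum of the manifolds
\[
N_{j}=L(b_{j},1)\times S^{1}\quad(j\in\Lambda),\qquad N_{j}=S^{1}\times S^{3}\quad(j\notin\Lambda).
\]
Then $N$ is Spin and its second Betti number is zero. Define $c\colon N\to K(A,1)$ by its effect on first homology: for
$j\in\Lambda$ send the generators of the two factors of $N_{j}$ to $g_{j}$ and $p_{j}$ respectively, and for $j\notin\Lambda$ send
the generator to $g_{j}$. Then $c_{\ast}\colon H_{1}(N;\Z)\to A$ is onto. It is injective on torsion, so its kernel is free.

Let $\xi$ be the complex line bundle over $K(A,1)$ with first Chern class $\delta x_{1}$ if $s>0$, and the trivial line bundle if
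$s=0$. If $s>0$ then $c^{\ast}x_{1}$ vanishes on the torsion of $H_{1}(N;\Z)$, so it has an integral lift. In either case,
therefore, $c^{\ast}\xi$ is trivial and $TN\oplus c^{\ast}\xi$ has a Spin structure. Perform surgery on disjoint embedded circles
representing a basis of the kernel of $c_{\ast}$. The map $c$ extends over the trace of the surgeries. For each circle we
use the one of its two framings for which the Spin structure on $TN\oplus c^{\ast}\xi$ extends over the handle. Let $M$ be the
resulting smooth manifold. Then $c$ identifies $H_{1}(M;\Z)$ with $A$. Each surgery raises the Euler characteristic by $2$ and
lowers the first Betti number by $1$, so the second Betti number of $M$ is zero.

By construction $w_{2}(M)=c^{\ast}w_{2}(\xi)$. If $s=0$ then $M$ is Spin. If $s>0$ then $w_{2}(M)=\ov{\delta x_{1}}$, and
$\delta x_{1}$ generates a summand $\Z/2^{s}$ of $H^{2}(M;\Z)$. Every integral lift of $w_{2}(M)$ projects to a generator of this
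summand, so $s(M)=s$. Moreover, for $w\in H^{2}(M;\Z/2^{s})$ we have $\beta(x_{1}w)=0$, and so
$\ov{w}^{2}=\ov{\beta x_{1}}\,\ov{w}=\ov{x}_{1}\,\ov{\beta w}$. Thus $J_{s}(M)$ is the kernel of $\ov{x}_{1}$ on $V_{s}$, which is
the prescribed subspace. For $r\neq s$ we have $J_{r}(M)=V_{r}=J_{r}$.

Finally, let $j\leq n$ and $\alpha\in\mathrm{Hom}(A,\Z/2)$. The number $\langle\alpha\,\ov{x_{j}\beta x_{j}},[M]\rangle$ is
invariant under bordism over $K(A,1)$, so it is the sum of the corresponding numbers for the $N_{k}$. Unless
$k=j\in\Lambda$, the class $x_{j}$ on $N_{k}$ is pulled back from a circle and $\beta x_{j}=0$. On
$N_{j}=L(b_{j},1)\times S^{1}$, let $x$ and $t$ be the degree $1$ generators of the two factors. Then $x_{j}=x+x_{j}(p_{j})t$,
$\beta x_{j}=\beta x$ and $\alpha=\alpha(g_{j})\ov{x}+\alpha(p_{j})\ov{t}$, so the number is
$\alpha(p_{j})+\ov{x}_{j}(p_{j})\alpha(g_{j})$. Hence, for $j\in\Lambda$, the Poincar\'{e} dual of $\ov{x_{j}\beta x_{j}}$ is
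\[
\ov{p}_{j}+\ov{x}_{j}(p_{j})\,\ov{g}_{j}\equiv\ov{p}_{j}\pmod{J_{r_j}},
\]
and for $j\notin\Lambda$ it is zero. By Lemma~\ref{span}, $W_{r}(M)=W_{r}$ for all $r$.
\end{proof}

\begin{cor}
\label{wild}
{\rm (a)} For each pair $(P,Q)$ of $k\times k$ matrices over $\Z/2$ there is a smooth, closed Spin $4$-manifold $M(P,Q)$,
whose homology depends only on $k$, such that $\Sigma M(P,Q)\simeq\Sigma M(P',Q')$ if and only if the two pairs are
simultaneously conjugate.

{\rm (b)} For each $n\geq 1$ there is a smooth, closed Spin $4$-manifold whose suspension has an indecomposable wedge summand
with reduced mod-$2$ homology of dimension $2n+1$.
\end{cor}

\begin{proof}
(a) Take $A=\Z^{2k}\oplus\bigoplus_{r=1}^{5}(\Z/2^{r})^{k}$ and $d=s=0$. Write the reduction of $\Z^{2k}$ as $E\oplus E$,
where $E=(\Z/2)^{k}$. Let $S_{1},\ldots,S_{5}$ be $E\oplus 0$, $0\oplus E$, the diagonal, and the graphs of $P$ and $Q$. Put
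$W_{r}=V_{r}\oplus S_{r}$ for $r\leq 5$ and $W_{r}=V_{r}$ for $r>5$. By Theorem~\ref{classification}(b) these data come from a
manifold $M(P,Q)$. An isomorphism as in Theorem~\ref{classification}(a) induces an automorphism of $V/V_{5}=E\oplus E$
matching the $S_{r}$, and any such automorphism extends by the identity on $V_{5}$ to such an isomorphism. It preserves
$S_{1}$, $S_{2}$ and $S_{3}$ exactly when it has the form $f\oplus f$, and it then matches the graphs exactly when $f$
conjugates one pair to the other.

(b) Take $A=\Z\oplus\bigoplus_{r=1}^{n}\Z/2^{r}$ and $d=s=0$, and for $r\leq n$ let $W_{r}$ be spanned by $V_{r}$ and the generator
of the summand $\Z$. The normal form $X(a)$ whose matrix has ones in its last row and zeros elsewhere has these invariants.
By Theorems~\ref{classification}(b) and~\ref{CWclassification} it has the same suspension as a smooth Spin manifold. One of
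its wedge summands is
\[
X=\bigg(\bigvee_{r=1}^{n}P^{2}(2^{r})\bigg)\cup_{\lambda_{1}+\cdots+\lambda_{n}}e^{3}.
\]
Suppose that $\Sigma X$ splits nontrivially. One summand has no $H_{4}$, so its reduced homology is concentrated in degree $2$.
Projection to it gives a realizable chain map $\varphi\colon C(X)\to C(X)$ which is zero on $H^{3}$ with any coefficients and
fixes some split surjection $x\colon H_{1}(X;\Z)\to\Z/2^{r}$. In~(\ref{xdecomp}) for this $x$ the single coefficient $c_{j}$ is odd,
since $x_{-}$ and $x_{+}$ take even values on elements of order $2^{r}$. The mod-$2$ reduction of $I_{r}(X)$ is zero, so
$\ov{x\beta x}\neq 0$ by Corollary~\ref{additive}. This contradicts Theorem~\ref{realization}(b).
\end{proof}

\begin{example}
\label{postnikov}
Take $A=\Z/2\oplus\Z/2$, $d=0$ and $s=1$. Then $V_{1}=A$ and $J_{1}$ is a line. By Theorem~\ref{classification} there are smooth
rational homology $4$-spheres $M$ and $M'$ with $W_{1}=J_{1}$ and $W_{1}=V_{1}$ respectively, and
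$\Sigma M\not\simeq\Sigma M'$. On the other hand, $\Sigma^{2}M\simeq\Sigma^{2}M'$ by Proposition~\ref{double} below. The Postnikov
square of a class $x$ of degree $1$ with $\Z/2^{r}$ coefficients is the image of $\ov{x\beta x}$ under the inclusion
$\Z/2\to\Z/2^{r+1}$. By Poincar\'{e} duality, in degree $3$ this inclusion induces the map
$A\otimes\Z/2\to A\otimes\Z/2^{r+1}$, which is zero. So all the Postnikov squares of $M$ and $M'$ vanish. Their vanishing is
therefore not enough, on its own, for the decomposition of the double suspension to desuspend
(compare~\cite[Theorem 1.2]{Li}).
\end{example}

\section{Applications}
\label{sec:apps}

We continue to assume that $M$ is closed, connected and orientable, with homology as in~(\ref{Mhlgy}). The first application
is to the double suspension, and hence to generalized cohomology. Let $X(0)$ be the normal form of $M$ with its matrix replaced
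by zero. Explicitly, if $\mathcal{T}$ is the whole torsion subgroup of $H_{1}(M;\Z)$ and $s(M)=0$ then
\[
X(0)=\bigg(\bigvee_{i=1}^{m}(S^{1}\vee S^{3})\bigg)\vee P^{2}(\mathcal{T})\vee P^{3}(\mathcal{T})\vee
     \bigg(\bigvee_{k=1}^{d}S^{2}\bigg)\vee S^{4}.
\]
If $s(M)=\infty$ then one copy of $S^{2}\vee S^{4}$ is replaced by $\CP^{2}$. If $0<s=s(M)<\infty$ then one copy of
$P^{3}(2^{s})\vee S^{4}$ is replaced by $P^{3}(2^{s})\cup_{\eta}e^{4}$, with $\eta$ on the bottom cell.

\begin{prop}
\label{double}
There is a homotopy equivalence $\Sigma^{2}M\simeq\Sigma^{2}X(0)$. The groups $H_{\ast}(M;\Z)$ and the number $s(M)$ are
complete invariants of $\Sigma^{2}M$, and of the stable homotopy type of $M$. For any reduced generalized cohomology theory
$E^{\ast}$ there is a group isomorphism $E^{\ast}(M)\cong E^{\ast}(X(0))$.
\end{prop}

\begin{proof}
By~(\ref{WES}), $\pi_{4}(P^{4}(2^{r}))\cong\Z/2$. The generator is $\eta$ on the bottom cell, which is detected by $Sq^{2}$. As
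$Sq^{2}$ vanishes on the first cohomology of a lens space, each $\Sigma^{2}\lambda_{j}$ is null homotopic. Hence
$\Sigma^{2}X(a)\simeq\Sigma^{2}X(0)$, and the first statement follows from Theorem~\ref{main}. By Lemma~\ref{height}, $s(M)$ is a
stable invariant. The other statements follow.
\end{proof}

The second application is to current groups. Let $G$ be a connected Lie group, and write $G\{b\}$ for the homotopy fibre of its
$b^{th}$ power map. With $a$ as in Theorem~\ref{main}, put
\[
\Pi_{e}=\map^{\ast}(L(a),G)\times(\Omega G)^{m}\times(\Omega^{2}G)^{e}\times
     \prod_{b}\big(\Omega G\{b\}\times\Omega^{2}G\{b\}\big),
\]
where $b$ runs over the orders of the cyclic summands of $T$. Thus $\Pi_{d}\simeq\map^{\ast}(R,G)$ for the complex $R$
in~(\ref{Rdef}).

\begin{prop}
\label{current}
There is a homotopy equivalence $\map(M,G)\simeq G\times\map^{\ast}(X(a),G)$. The right side is
$G\times\Pi_{d}\times\Omega^{4}G$ if $M$ is Spin, and is $G\times\Pi_{d-1}\times\map^{\ast}(\CP^{2},G)$ if the intersection form
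of $M$ is odd.
\end{prop}

\begin{proof}
Pointwise multiplication gives $\map(M,G)\cong G\times\map^{\ast}(M,G)$. The second factor is homotopy equivalent to
$\map^{\ast}(\Sigma M,BG)$, and $\Sigma M\simeq\Sigma X(a)$.
\end{proof}

The third application is to gauge groups. Let $G$ be a simply-connected, simple compact Lie group. Let $X=X_{3}\cup_{f}e^{4}$,
where $X_{3}$ has dimension at most $3$ and $f$ is zero in homology. Principal $G$-bundles over $X$ are pulled back from $S^{4}$
by the pinch map $p$ and are indexed by $k\in\pi_{4}(BG)\cong\Z$. By~\cite{AB,Go}, the gauge group $\G_{k}(X)$ is homotopy
equivalent to the loop space of the corresponding component of $\map(X,BG)$.

\begin{prop}
\label{gauge}
If $M$ is smooth then there is a homotopy equivalence $\G_{k}(M)\simeq\G_{k}(X(a))$. Further,
\[
\G_{k}(M)\simeq\begin{cases}
\G_{k}(S^{4})\times\Pi_{d} & \text{if $M$ is Spin,}\\
\G_{k}(\CP^{2})\times\Pi_{d-1} & \text{if the intersection form of $M$ is odd.}
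\end{cases}
\]
\end{prop}

\begin{proof}
Let $X=X_{3}\cup_{f}e^{4}$ be as above. As in~\cite[Section 6]{ST}, naturality of the evaluation fibration shows that $\G_{k}(X)$
is the homotopy fibre of the composite
\[
G\stackrel{\partial_{k}}{\longrightarrow}\map^{\ast}(S^{4},BG)\stackrel{p^{\ast}}{\longrightarrow}\map^{\ast}(X,BG)
\]
over $p^{\ast}(k)$, where $\partial_{k}$ is the connecting map for $S^{4}$. By the cofibration sequence of $f$, the homotopy fibre
of $p^{\ast}$ over this point is $\map^{\ast}(\Sigma X_{3},BG)$, and it maps to $\map^{\ast}(S^{4},BG)$ by the translate
$k+(\Sigma f)^{\ast}$. So $\G_{k}(X)$ is the homotopy pullback of $\partial_{k}$ and $k+(\Sigma f)^{\ast}$. Its homotopy type
therefore depends only on $\Sigma f$, up to homotopy equivalences of $\Sigma X_{3}$.

By Morse theory $M\simeq M_{3}\cup_{f}e^{4}$. A cellular homotopy equivalence $\Sigma M\to\Sigma X(a)$ restricts to a map
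$\Sigma M_{3}\to\Sigma R$. This is an isomorphism in homology, because the top cells are cycles, so it is a homotopy equivalence.
It carries $\Sigma f$ to $\pm\Sigma\epsilon=\Sigma\epsilon$. Hence $\G_{k}(M)\simeq\G_{k}(X(a))$. If $M$ is Spin then $\epsilon=0$,
and the pullback is $\G_{k}(S^{4})\times\Pi_{d}$. If the form is odd then $(\Sigma\epsilon)^{\ast}$ is the projection
$\map^{\ast}(S^{3},BG)\times\Pi_{d-1}\to\map^{\ast}(S^{3},BG)$ followed by $(\Sigma\eta)^{\ast}$, and the pullback is
$\G_{k}(\CP^{2})\times\Pi_{d-1}$.
\end{proof}

If $H_{1}(M;\Z)$ has no $2$-torsion then $L(a)=\bigvee_{i=1}^{m}S^{3}$, and $M$ is either Spin or has an odd intersection form.
So Proposition~\ref{gauge} contains~\cite[Propositions 6.3 and 6.4]{ST}, and shows that the second of these holds without its
assumption that $\pi_{1}(M)$ is a graph product of cyclic groups.

\end{document}
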